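\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{redrule}{Reduction Rule}[section]
\newtheorem{branchrule}{Branching Rule}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\GF}{\mathrm{GF}(2)}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\SC}{\textsc{Space Cover}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\viol}{viol}

\title{Covering vectors by spaces: A short proof for regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \SC{} problem asks for a set of nonterminal columns of a binary matrix, of
total weight at most $k$, whose span contains all terminal columns. Fomin,
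Golovach, Lokshtanov and Saurabh proved that it can be solved in time
$2^{\Oh(k)}\cdot\|M\|^{\Oh(1)}$ when the matrix represents a regular matroid $M$.
We give a short proof of their theorem. We remove the terminals from the matroid
and allow an arbitrary subspace as the target. A single identity then describes
the optimum across any separation. The resulting recursion uses one separation at
a time, with one rule for branching and one for replacing a side, and it needs no
decomposition tree.
\end{abstract}

\section{Introduction}

We study the problem of spanning prescribed vectors as cheaply as possible by
vectors from a given list. In matroid terms it reads as follows.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\SC\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A matroid $M$ represented over $\GF$, weights
$w\colon E(M)\to\mathbb{N}_0$, terminals $T\subseteq E(M)$, and
$k\in\mathbb{N}_0$.\\
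\textbf{Question:} Does some $F\subseteq E(M)\setminus T$ with $w(F)\le k$ span $T$?
\end{minipage}}
\medskip

The problem contains \textsc{Steiner Forest} when $M$ is graphic and
\textsc{Multiway Cut} when $M$ is cographic. For general binary matroids it is
W[1]-hard, even with one terminal~\cite{DFVW}. Fomin, Golovach, Lokshtanov and
Saurabh showed that it is tractable on regular matroids. Here $\|M\|=|E(M)|$.

\begin{theorem}[\cite{FGLS}]\label{thm:main}
If $M$ is regular, \SC{} can be decided deterministically in time
$2^{\Oh(k)}\cdot\|M\|^{\Oh(1)}$.
\end{theorem}

\noindent\textbf{Our results.}
We give a short proof of Theorem~\ref{thm:main}. It goes through a more general
statement that is better suited to induction.

\begin{theorem}\label{thm:sub}
Let $E$ be a family of $n$ vectors over $\GF$ that represents a regular matroid,
let $w\colon E\to\mathbb{N}_0$, and let $W$ be any subspace of the ambient space,
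given by a basis. One can decide deterministically, in time $2^{\Oh(k)}$ times a
polynomial in the input size, whether $W$ lies in the span of some $F\subseteq E$
with $w(F)\le k$.
\end{theorem}

Theorem~\ref{thm:main} is the case in which $E$ consists of the nonterminal
columns and $W$ is the span of $T$. The extra freedom in Theorem~\ref{thm:sub} is
that adding vectors of $W$ to $E$ is allowed to destroy regularity.

The proof in~\cite{FGLS} works on the decomposition tree of Dinitz and
Kortsarz~\cite{DK} and modifies that tree as it runs. At a $3$-sum it has fifteen
branches of six types. One type requires an auxiliary problem, \textsc{Restricted
Space Cover}, with its own graphic and cographic algorithms. Leaves without
terminals are treated differently below graphic and cographic nodes, and the
cographic case needs an analysis of ``clean cuts''. Cographic matroids themselves
are handled by a new variant of important separators. None of this is needed here.
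We take from the literature only Seymour's theorem with the standard facts on
finding separations and graphs (Section~\ref{sec:decomp}), the Dreyfus--Wagner
algorithm, and minimum cuts. No result of~\cite{FGLS} is used.

\medskip
\noindent\textbf{Related work.}
Three ideas come from~\cite{FGLS}: branching on how a solution meets a separation,
replacing a side without terminals by a weighted piece of $K_4$, and solving the
graphic case through Steiner trees. Making repeated calls only on the smaller side
of a separation is a device from algorithms for congruency-constrained totally
unimodular systems~\cite{AWZ,NSZ}. Our cographic algorithm is the $k$-submodular
relaxation method of Iwata, Wahlstr\"om and Yoshida~\cite{IWY}, specialized to
\textsc{Group Feedback Edge Set}; we prove directly the little that we need from
it. What is new is the recursion on target subspaces in Section~\ref{sec:alg}.

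\SC{} was later studied on perturbed graphic matroids and their
duals~\cite{FGLSZ}. Recent bounds on the number of short circuits in regular
matroids~\cite{CCZ,Streit} also encode parts of a decomposition by weights, but
they work with refined decomposition trees.

\section{Organization of the paper and outline of the algorithm}

Sections~\ref{sec:prelim}--\ref{sec:red} fix notation, state the form of Seymour's
theorem that we use, and clean the instance. Section~\ref{sec:basic} solves the
graphic and cographic cases. Section~\ref{sec:alg} contains the recursion.

In the remaining case $E$ splits into sides $X$ and $Y$ whose spans meet in
dimension at most two. A solution is described by the subspace $S$ that $X$ has to
supply. Once $S$ is fixed, the two sides are independent instances of the same
problem. The number of choices for $S$ is exponential only in the number of
dimensions of $W$ that must come from $X$, and those dimensions are subtracted
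from the budget of $Y$. So branching on $S$ is affordable, unless $W$ is already
spanned by the larger side. In that case we replace the smaller side by at most
four vectors.

\section{Preliminaries}\label{sec:prelim}

All vector spaces are over $\GF$. Families of vectors may contain repetitions, and
unions of families keep them. We write $\spn{X}$ for the span of $X$, and say that
$X$ \emph{spans} a subspace $W$ if $W\subseteq\spn{X}$. For a subspace $S$, the
images of a family $Y$ and of a subspace $W$ in the quotient by $S$ are denoted by
$Y/S$ and $W/S$. Vectors keep their weights under this map.

A family is \emph{regular}, \emph{graphic} or \emph{cographic} if its matroid is;
see~\cite{Oxley} for these notions. Regularity is preserved by deleting a vector
and by contracting a vector $e$, that is, by passing to the quotient by $\spn{e}$.
The subfamilies with sum zero are the disjoint unions of circuits. Hence two
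families with the same matroid differ by a linear isomorphism of their spans.

An \emph{instance} $(E,W,k)$ consists of a weighted regular family $E$, a subspace
$W$, and a \emph{budget} $k\ge0$. We write $n=|E|$ and
\[
\opt(E,W)=\min\{w(F) : F\subseteq E,\ W\subseteq\spn{F}\},
\]
where the minimum of the empty set is $\infty$. To \emph{solve} the instance is to
return $\opt(E,W)$ if it is at most $k$, and $\infty$ otherwise.

\section{Regular matroid decompositions}\label{sec:decomp}

For a partition $(X,Y)$ of $E$ we always write $L=\spn{X}\cap\spn{Y}$. The
partition is a \emph{$j$-separation} if $\dim L<j\le\min\{|X|,|Y|\}$, and $E$ is
\emph{$3$-connected} if it has no $1$- or $2$-separation. For the separations
below, $E$ is the $1$-, $2$- or $3$-sum of the families obtained by adding the
nonzero vectors of $L$ to $X$ and to $Y$. In this notation the standard results on
such sums read as follows.

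\begin{proposition}[Seymour~\cite{Seymour}]\label{prop:seymour}
Let $E$ be a family of binary vectors.
\begin{itemize}
\item[(i)] If $E$ is regular and $3$-connected, then it is graphic, or cographic,
or represents the ten-element matroid $R_{10}$, or has a partition with $\dim L=2$
and $|X|,|Y|\ge6$.
\item[(ii)] Let $E$ be regular and let $(X,Y)$ be a $j$-separation with
$\dim L=j-1\le2$. If $j=3$, assume also that $E$ is $3$-connected and
$|X|,|Y|\ge4$. Then $X\cup L$ and $Y\cup L$ are regular.
\item[(iii)] If $(X,Y)$ is a partition with $\dim L=2$ and $|X|,|Y|\ge4$, and both
$X\cup L$ and $Y\cup L$ are regular, then $E$ is regular.
\end{itemize}
\end{proposition}

Part (i) is the decomposition theorem in the form of
\cite[Corollary~13.4.6]{Oxley}. Part (ii) holds because the parts of these sums
are isomorphic to minors of $E$ \cite[(2.6), (2.9), (4.1)]{Seymour}. Part (iii) is
the easy direction of the theorem, that $3$-sums preserve regularity; see
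also~\cite{Brylawski,Truemper}.

\begin{definition}
A partition $(X,Y)$ of $E$ is a \emph{good separation} if $\dim L\le 2$, the
families $X\cup L$ and $Y\cup L$ are regular, and each side has at least $1$, $2$
or $6$ vectors according as $\dim L$ is $0$, $1$ or $2$.
\end{definition}

\begin{lemma}\label{lem:find}
Given a regular family $E$ with $n>10$, one can find in polynomial time either a
good separation or a graph whose cycle matroid or bond matroid is that of $E$.
\end{lemma}

\begin{proof}
The value $\dim L$ is a submodular function of $X$. So for given disjoint
$X_0,Y_0\subseteq E$ it can be minimized in polynomial time subject to
$X_0\subseteq X$ and $Y_0\subseteq Y$~\cite{GLS}. By trying all $X_0,Y_0$ of size
$1$, $2$ and $6$, we search in turn for a $1$-separation, a $2$-separation, and a
$3$-separation with $|X|,|Y|\ge6$. The first one found is good by
Proposition~\ref{prop:seymour}(ii). If there is none, $E$ is graphic or cographic
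by part (i), and graph realization~\cite{BW}, applied to the matroid and to its
dual, finds the graph.
\end{proof}

\section{Elementary reductions}\label{sec:red}

\begin{redrule}[\textbf{Cleaning}]\label{rule:clean}
While some $e\in E$ has weight zero, remove it and pass to the quotient by
$\spn{e}$. Lower all weights above $k+1$ to $k+1$. If now
$W\not\subseteq\spn{E}$ or $\dim W>k$, return $\infty$.
\end{redrule}

The rule does not change the answer. A vector of weight zero can be added to any
solution, a vector heavier than $k$ is never used, and with positive integer
weights $\opt(E,W)\ge\dim W$. We call an instance \emph{clean} if its weights lie
in $\{1,\dots,k+1\}$, $W\subseteq\spn{E}$ and $\dim W\le k$. We write a clean
instance in coordinates of $\spn{E}$, so its size is polynomial in $n$ and $k$.

\section{Solving the problem for basic matroids}\label{sec:basic}

\subsection{Graphic matroids}

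\begin{lemma}\label{lem:graphic}
A clean instance whose matroid is the cycle matroid of a given graph $G$ can be
solved in time $2^{\Oh(k)}n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
Identify $E$ with the incidence vectors of the edges in $\GF^{V(G)}$. Call a
vertex set \emph{even} if every vector of $W$ has an even number of ones on it.
Then $F$ spans $W$ if and only if every component of $(V(G),F)$ is even. Let $Q$
be the union of the supports of the vectors of $W$. A set spanning $W$ touches all
of $Q$, so we return $\infty$ if $|Q|>2k$.

For $P\subseteq Q$ let $s(P)$ be the least weight of a connected subgraph
containing $P$. Each $s(P)$ is computed in time $3^{|P|}n^{\Oh(1)}$ by the
algorithm of Dreyfus and Wagner~\cite{DW}. We claim that $\opt(E,W)$ is the
minimum of $\sum_i s(P_i)$ over the partitions of $Q$ into even sets $P_i$. Indeed,
the components of a solution induce such a partition, and conversely a union of
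connected subgraphs containing the sets $P_i$ has only even components. The minimum
is $f(Q)$, where $f(\emptyset)=0$ and
$f(R)=\min\{s(P)+f(R\setminus P):\emptyset\ne P\subseteq R,\ P\text{ even}\}$.
\end{proof}

\subsection{Cographic matroids}

Consider a clean instance whose matroid is the bond matroid of a graph $G$. Thus a
subset of $E=E(G)$ has sum zero exactly when it is a cut of $G$. Take a basis
$t_1,\dots,t_h$ of $W$ and write $t_i=\sum_{e\in E}b_i(e)\,e$. Put $\Gamma=\GF^h$
and $b(e)=(b_1(e),\dots,b_h(e))$, and note that $|\Gamma|\le2^k$.

A \emph{labeling} is a partial map $\sigma$ from $V(G)$ to $\Gamma$. It
\emph{violates} an edge $uv$ if both ends are labeled and
$\sigma(u)+\sigma(v)\ne b(uv)$. The coefficient vectors that express $t_i$ are
exactly those of the form $uv\mapsto b_i(uv)+\pi_i(u)+\pi_i(v)$ with
$\pi_i\colon V(G)\to\GF$. Hence $F$ spans $W$ if and only if it contains all edges
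violated by some total labeling.

Replace each edge $e$ by $w(e)$ parallel copies with the same value $b(e)$, and let
$\viol(\sigma)$ count the violated edges. Then $\opt(E,W)$ is the minimum of
$\viol(\pi)$ over total labelings $\pi$. Loops contribute a fixed amount, so we may
assume that there are none. Following~\cite{IWY}, we relax the problem by setting
\[
\mu(\sigma)=2\viol(\sigma)+\#\{\text{edges with exactly one labeled end}\},
\qquad
\mu^*(\rho)=\min_{\sigma\supseteq\rho}\mu(\sigma),
\]
where $\sigma\supseteq\rho$ means that $\sigma$ extends $\rho$.

\begin{lemma}\label{lem:cut}
The value $\mu^*(\rho)$ can be computed in time $2^{\Oh(k)}n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
Form a graph on $V(G)\times\Gamma$ by joining $(u,g)$ to $(v,g+b(uv))$ for each
edge $uv$ and each $g\in\Gamma$. A vertex set of this graph is a family of sets
$R_v\subseteq\Gamma$, and $uv$ contributes $|(R_u+b(uv))\bigtriangleup R_v|$ to its
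cut. A labeling $\sigma$, viewed as a set of pairs, therefore has a cut of size
$\mu(\sigma)$.

Conversely, given any family $(R_v)$, label each $v$ with $|R_v|=1$ by the element
of $R_v$. An edge with two labeled ends contributes equally to $\mu$ and to the
cut. An edge with one labeled end contributes $1$ to $\mu$ and at least $1$ to the
cut, since $|R_u|\ne|R_v|$. So $\mu$ is at most the size of the cut. It follows
that $\mu^*(\rho)$ is the size of a minimum cut subject to $R_v=\{\rho(v)\}$ for
all $v$ labeled by $\rho$.
\end{proof}

\begin{lemma}\label{lem:persist}
Let $\sigma\supseteq\rho$ satisfy $\mu(\sigma)=\mu^*(\rho)$. For every total
$\pi\supseteq\rho$ there is a total $\pi'\supseteq\sigma$ with
$\viol(\pi')\le\viol(\pi)$.
\end{lemma}

\begin{proof}
Split the domain of $\sigma$ into the set $A$ where $\sigma$ agrees with $\pi$ and
the set $D$ where it does not. Let $\pi'$ equal $\sigma$ on $D$ and $\pi$
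elsewhere, and let $\sigma'$ be the restriction of $\sigma$ to $A$. Since
$\sigma'\supseteq\rho$, we have $\mu(\sigma')\ge\mu(\sigma)$. So it is enough to
check, edge by edge, that
\[
\viol(\pi')+\mu(\sigma')\le\viol(\pi)+\mu(\sigma).
\]
An edge with no end in $D$ contributes equally to both sides. An edge with an end
in $D$ and none in $A$ contributes nothing to $\mu(\sigma')$, and if $\pi'$
violates it, it contributes at least $1$ to $\mu(\sigma)$. Finally, take an edge
between $A$ and $D$. If $\sigma$ violates it, it contributes $2$ on the left and at
least $2$ on the right. Otherwise $\pi$ violates it, and it contributes $1$ to each
side.
\end{proof}

\begin{lemma}\label{lem:cographic}
A clean instance whose matroid is the bond matroid of a given graph can be solved
in time $2^{\Oh(k)}n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
The following procedure decides whether a labeling $\rho$ has a total extension
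that violates at most $q$ edges. We run it with $\rho=\emptyset$ for
$q=0,\dots,k$.
\begin{enumerate}
\item As long as one more vertex can be labeled without increasing $\mu^*(\rho)$,
do so. This preserves the answer by Lemma~\ref{lem:persist}. Afterwards
$\mu^*(\rho)=\mu(\rho)$, and every proper extension $\sigma$ has
$\mu(\sigma)\ge\mu(\rho)+1$.
\item If $\mu(\rho)>2q$, answer no, since every total extension $\pi$ has
$2\viol(\pi)\ge\mu^*(\rho)$. Otherwise, if $\rho$ is total, answer yes.
\item If no edge has exactly one labeled end, give some unlabeled vertex the label
$0$ and return to Step~1. This preserves the answer, because adding a constant to
all labels outside the domain of $\rho$ does not change which edges are violated.
\item Take an edge $uv$ with $u$ labeled and $v$ unlabeled, and branch on whether
it will be violated. Either set $\rho(v)=\rho(u)+b(uv)$, or delete the edge and
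decrease $q$ by one. Answer yes if one of the branches does.
\end{enumerate}
Consider the quantity $2q-\mu^*(\rho)$. It starts at $2q$, Steps 1 and 3 do not
increase it, and it is nonnegative whenever we branch. The first branch raises
$\mu^*$ by at least one. Deleting the edge lowers $\mu(\rho)$ by one and lowers
$\mu(\sigma)$ by at most two for each proper extension $\sigma$. So in the second
branch $\mu^*$ drops by at most one while $2q$ drops by two. The quantity thus
decreases in both branches, and the search tree has at most $2^{2k+1}$ leaves.
Lemma~\ref{lem:cut} bounds the work at each node.
\end{proof}

\section{Solving the problem for regular matroids}\label{sec:alg}

Let $(E,W,k)$ be a clean instance and $(X,Y)$ a good separation. Define
\[
d_X=\dim(W+\spn{Y})-\dim\spn{Y},\qquad d_Y=\dim(W+\spn{X})-\dim\spn{X}.
\]
So $d_X$ counts the dimensions of $W$ that $Y$ cannot supply, and
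$0\le d_X,d_Y\le k$. Put
\[
U=\spn{X}\cap(W+\spn{Y}).
\]
Since $W\subseteq\spn{X}+\spn{Y}$, we have $U+\spn{Y}=W+\spn{Y}$. Also
$U\cap\spn{Y}=L$, and therefore $\dim U=d_X+\dim L$. Both rules of this section
rest on the following identity.

\begin{lemma}\label{lem:split}
For any partition $(X,Y)$ of a weighted family $E$ that spans $W$,
\[
\opt(E,W)=\min_{S}\,\bigl\{\opt(X,S)+\opt(Y/S,\,W/S)\bigr\},
\]
where $S$ ranges over the subspaces of $U$ with $S+L=U$.
\end{lemma}

\begin{proof}
If $F_X\subseteq X$ spans $S$ and $F_Y\subseteq Y$ satisfies
$W\subseteq S+\spn{F_Y}$, then $F_X\cup F_Y$ spans $W$. This proves ``$\le$''.

Conversely, let $F$ be optimal and put $S=\spn{F\cap X}\cap U$. Every $t\in W$ is a
sum $x+y$ with $x\in\spn{F\cap X}$ and $y\in\spn{F\cap Y}$. Here $x=t+y$ lies in
$U$, hence in $S$. Thus $W\subseteq S+\spn{F\cap Y}$, and the two terms for $S$ are
at most $w(F\cap X)$ and $w(F\cap Y)$. Moreover
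$U\subseteq W+\spn{Y}\subseteq S+\spn{Y}$. As $S\subseteq U$ and $U\cap\spn{Y}=L$,
this gives $U=S+L$.
\end{proof}

\subsection{Branching on a separation}

\begin{branchrule}[\textbf{Subspace branching}]\label{rule:branch}
Name the sides so that $d_X\le d_Y$. For every subspace $S\subseteq U$ with
$S+L=U$, solve $(X,S,k-d_Y)$ and $(Y/S,W/S,k-d_X)$ and add the two answers. Return
the least sum if it is at most $k$, and $\infty$ otherwise.
\end{branchrule}

\begin{lemma}\label{lem:branch}
Branching Rule~\ref{rule:branch} is correct. With $d=\min\{d_X,d_Y\}$, it creates
at most $4^{d+2}$ instances with $|X|$ vectors and budget $k-d_Y$, and at most
$4^{d+2}$ instances with $|Y|$ vectors and budget $k-d_X$. They can be listed in
time $2^{\Oh(k)}n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
The statement is symmetric in $X$ and $Y$, so let $d=d_X$. The family $X$ is
regular. Since $S\cap\spn{Y}=S\cap L$, the family $Y/S$ has the same matroid as
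$Y/(S\cap L)$. This is a minor of $Y\cup L$, so it is regular too.

Weights are positive integers, so $\opt(X,S)\ge\dim S\ge d_X$. If
$W\subseteq S+\spn{F_Y}$, then $W\subseteq\spn{X}+\spn{F_Y}$ and $|F_Y|\ge d_Y$.
Hence $\opt(Y/S,W/S)\ge d_Y$. It follows that whenever a sum in
Lemma~\ref{lem:split} is at most $k$, both terms are within the stated budgets.
This proves correctness.

Each $S$ has codimension at most two in $U$, so it is the common kernel of two
linear functionals on $U$. There are $|U|^2\le4^{d+2}$ pairs of functionals, and we
try them all.
\end{proof}

\subsection{Replacing a side}

Suppose that $d_X=0$. Then $W\subseteq\spn{Y}$ and $U=L$. By
Lemma~\ref{lem:split}, the side $X$ affects the answer only through the numbers
\[
c(S)=\min\{\opt(X,S),\,k+1\},\qquad S\text{ a subspace of }L.
\]
When $\dim L=2$, let $z_1,z_2,z_3$ be the nonzero vectors of $L$, and write
$c_i=c(\spn{z_i})$ and $c=c(L)$. Any two of these vectors span $L$, so
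\begin{equation}\label{eq:tri}
c_i\le c\le c_i+c_j\qquad(i\ne j).
\end{equation}

\begin{redrule}[\textbf{Side replacement}]\label{rule:replace}
If $d_X=0$, compute $c(S)$ by solving $(X,S,k)$ for the at most four nonzero
subspaces $S$ of $L$. Then solve $(X'\cup Y,W,k)$, where $X'$ is as follows.
\begin{itemize}
\item[(i)] If $\dim L\le1$ or $c(L)=k+1$, then $X'$ consists of the nonzero vectors
$z\in L$, with weights $c(\spn{z})$.
\item[(ii)] Otherwise, take a new vector $p\notin\spn{E}$, put $y_i=p+z_i$, and let
$X'=\{y_1,y_2,y_3,z_3\}$ with
\[
w(y_1)=c-c_1,\qquad w(y_2)=c-c_2,\qquad w(y_3)=c_1+c_2-c,\qquad w(z_3)=c_3 .
\]
\end{itemize}
\end{redrule}

\begin{lemma}\label{lem:replace}
Reduction Rule~\ref{rule:replace} is correct, and $|X'\cup Y|\le n-|X|/3$.
\end{lemma}

\begin{proof}
The weights are nonnegative by~\eqref{eq:tri}. For $\dim L=0,1,2$ we replace at
least $1,2,6$ vectors by at most $0,1,4$, which gives the size bound. In both cases
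$\spn{X'}\cap\spn{Y}=L$. In case (i), $X'\cup Y$ is a subfamily of $Y\cup L$ and is
regular. In case (ii), $X'$ together with $z_1,z_2,z_3$ represents $K_4$ with one
edge doubled: the $z_i$ form a triangle and the $y_i$ join it to a fourth vertex.
So $X'\cup Y$ is regular by Proposition~\ref{prop:seymour}(iii).

By Lemma~\ref{lem:split}, applied to $E$ and to $X'\cup Y$, it remains to show that
$\min\{\opt(X',S),k+1\}=c(S)$ for every subspace $S$ of $L$. In case (i) this is
immediate if $\dim L\le1$. If $\dim L=2$, it holds because any two vectors of $X'$
weigh at least $c=k+1$ together, by~\eqref{eq:tri}.

In case (ii), some $F\subseteq X$ of weight $c\le k$ spans $L$. Choose
$C_1,C_2\subseteq F$ with sums $z_1,z_2$. Then $C_3=C_1\bigtriangleup C_2$ has sum
$z_3$, and each vector of $F$ lies in at most two of the three sets. Hence
\begin{equation}\label{eq:half}
c_1+c_2+c_3\le2c.
\end{equation}
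The only linear dependency in $X'$ is $y_1+y_2+z_3=0$. So each $z_i$ has exactly
two expressions, and the minimal subsets of $X'$ that span the nonzero subspaces of
$L$ are the following.
\[
\begin{array}{c|l|l}
S & \text{minimal subsets spanning }S & \text{their weights}\\ \hline
\spn{z_1} & \{y_2,y_3\},\ \{y_1,y_3,z_3\} & c_1,\quad c_2+c_3\\
\spn{z_2} & \{y_1,y_3\},\ \{y_2,y_3,z_3\} & c_2,\quad c_1+c_3\\
\spn{z_3} & \{z_3\},\ \{y_1,y_2\} & c_3,\quad 2c-c_1-c_2\\
L & \{y_1,y_2,y_3\},\ \{y_1,y_3,z_3\},\ \{y_2,y_3,z_3\} & c,\quad c_2+c_3,\quad c_1+c_3
\end{array}
\]
By \eqref{eq:tri} and \eqref{eq:half}, the first weight in each row is the
smallest, and it equals $c(S)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:sub}}

It suffices to prove Theorem~\ref{thm:sub}. Given an instance, apply Reduction
Rule~\ref{rule:clean}. If $n\le10$, try all subsets of $E$. Otherwise apply
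Lemma~\ref{lem:find}. If it returns a graph, finish by Lemma~\ref{lem:graphic} or
Lemma~\ref{lem:cographic}. If it returns a good separation $(X,Y)$, let $X$ be the
smaller side. Apply Reduction Rule~\ref{rule:replace} if $d_X=0$, and Branching
Rule~\ref{rule:branch} if $d_X\ge1$. All new instances are solved recursively. The
algorithm is correct by Lemmas~\ref{lem:branch} and~\ref{lem:replace}.

Each recursive call has fewer vectors than its parent, at least one vector, and a
budget between $0$ and $k$. So the recursion has depth at most $n$, and each call
spends time $2^{\Oh(k)}n^{\Oh(1)}$ outside its recursive calls. We show by
induction on $n\ge1$ that the recursion tree has at most $128^kn^5$ leaves.
Cleaning does not increase $n$, so we may assume that the instance is clean and
that one of the two rules is applied. Put $s=|X|\le n/2$.

For Reduction Rule~\ref{rule:replace}, the number of leaves is at most
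\[
128^k\Bigl(4s^5+\bigl(n-\tfrac{s}{3}\bigr)^5\Bigr)
\le128^k\Bigl(\tfrac14sn^4+n^5-\tfrac13sn^4\Bigr)\le128^kn^5.
\]
For Branching Rule~\ref{rule:branch} we have $d\le d_Y$, $d\le d_X$ and $d_X\ge1$.
By Lemma~\ref{lem:branch}, the number of leaves is at most
\[
4^{d+2}\Bigl(128^{k-d_Y}\bigl(\tfrac n2\bigr)^5+128^{k-d_X}n^5\Bigr)
\le128^kn^5\Bigl(\frac{16}{2^5}+\frac{16}{32^{d_X}}\Bigr)\le128^kn^5.
\]
The total running time, after the first cleaning, is therefore
$2^{\Oh(k)}n^{\Oh(1)}$.\qed

\section{Conclusion}

Once the target is an arbitrary subspace, the problem is closed under splitting at
a separation, and the recursion never needs to know whether the pieces on either
side are graphic or cographic. We made no attempt to optimize the constants. Like
the original proof, ours depends on Seymour's theorem. Can Theorem~\ref{thm:sub} be
proved directly from total unimodularity?

\end{document}
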